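# A short proof of the Varchenko determinant formula for oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochstättler and Welker proved that the Varchenko determinant of an oriented matroid is a product of factors $1-a(F)^2$. We prove this, with explicit exponents, directly from the covector axioms and without topology. The key is an identity that writes the weight between two topes on opposite sides of a hyperplane as a signed sum over faces of that hyperplane. It yields a factor of the Varchenko matrix that is block triangular by construction. The same argument proves the signed formula for complexes of oriented matroids.

## 1. Introduction

### The theorem

Let $E=\{1,\dots,n\}$. For sign vectors $X,Y\in\{+,-,0\}^E$ put
$$z(X)=\{f: X_f=0\},\qquad \operatorname{Sep}(X,Y)=\{f: X_f=-Y_f\neq0\}.$$
The composition $X\circ Y$ has entry $X_f$ if $X_f\ne0$, and $Y_f$ otherwise. We write $X\le Y$ if $X_f\in\{0,Y_f\}$ for all $f$.

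An *oriented matroid* is a set $\mathcal L$ of sign vectors, called covectors, that contains $\mathbf 0$ and satisfies the following axioms.

* **(C)** If $X,Y\in\mathcal L$, then $X\circ Y\in\mathcal L$ and $X\circ(-Y)\in\mathcal L$.
* **(E)** If $X,Y\in\mathcal L$ and $e\in\operatorname{Sep}(X,Y)$, then some $Z\in\mathcal L$ has $Z_e=0$ and $Z_f=(X\circ Y)_f$ for all $f\notin\operatorname{Sep}(X,Y)$.

As is implicit in [HW], we assume that $\mathcal L$ has no loops. The set $\mathcal T$ of *topes* then consists of the covectors with no zero entry. Parallel elements are allowed. In $\mathbb Z[U_1,\dots,U_n]$ define
$$v(P,Q)=\prod_{f\in\operatorname{Sep}(P,Q)}U_f,\qquad a(F)=\prod_{f\in z(F)}U_f .$$
The *Varchenko matrix* is $V=(v(P,Q))_{P,Q\in\mathcal T}$.

For a tope $R$ and $e\in E$, let $\partial_eR$ be the largest covector $X\le R$ with $X_e=0$. It is the composition of all such covectors. In a hyperplane arrangement, it is the face along which the closed chamber $R$ meets the hyperplane $e$.

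**Theorem 1** (Hochstättler–Welker [HW, Theorem 1.1]). *We have*
$$\det V=\prod_{F\in\mathcal L\setminus\mathcal T}\bigl(1-a(F)^2\bigr)^{b_F},$$
*where, with $e=\max z(F)$,*
$$b_F=\#\{R\in\mathcal T:\ R_e=+,\ \partial_eR=F\}.$$

The identity is over $\mathbb Z$, so it holds over every field. In [HW] the product also includes the topes, with exponent $0$.

### Previous proofs

Varchenko [V] proved the formula for real hyperplane arrangements. The proofs I know for oriented matroids follow two routes.

1. Denham and Hanlon [DH] proposed splitting off one matrix factor per hyperplane, with entries given by Möbius functions of posets of topes; see also Gente [G]. Hochstättler and Welker [HW] carried this out for oriented matroids. To establish the factorization, they prove that supertopes are contractible. To evaluate the factors, they use Quillen's fiber lemma, the homotopy types of intervals in tope posets, and results on the topology of the covector poset. Hochstättler, Keip and Knauer [HKK] extended this proof to signed weights and to complexes of oriented matroids.

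2. Aguiar and Mahajan [AM, Chapter 8] developed Varchenko's argument and introduced signed weights. Randriamaro [R] transferred their proof to oriented matroids through the topological representation theorem. This route proves a Witt identity and uses it to invert $V$ recursively. The denominators give the possible factors of $\det V$, and a further induction finds their exponents.

### What is new

The contribution is the proof. I keep the Denham–Hanlon idea of factoring $V$ through $V|_{U_e=0}$, but give a new formula for the other factor (Lemma 3). The formula is verified by expanding one product. Its sum runs only over faces above $\partial_eR$, so the zero entries needed for block triangularity are zero by definition.

This replaces all the topological and Möbius function arguments of [HW, Sections 2–4]. Compared with the second route, it needs no representation theorem, Witt identity, matrix inversion or divisibility argument, and the exponents appear together with the factors.

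Besides the axioms, the proof uses only the definition of the underlying matroid of $\mathcal L$: its flats are the sets $z(X)$ with $X\in\mathcal L$ [BLSWZ, §4.1]. Thus its rank function $r$ satisfies $r(\emptyset)=0$ and
$$r(B\cup\{f\})=\begin{cases}r(B)+1&\text{if some covector vanishes on $B$ but not at $f$,}\\ r(B)&\text{otherwise.}\end{cases}\tag{1}$$

Section 2 is the entire proof. Section 3, which is not needed for Theorem 1, recovers the other main results of [HW] and the main theorem of [HKK].

## 2. The proof

### The Euler relation

For $X\in\mathcal L$ and $S\subseteq E$, define the *fiber*
$$K(X,S)=\{F\in\mathcal L: F|_S=X|_S\}.$$
The next lemma is a form of the known Euler–Poincaré relation (see [BCK]). We include its proof.

**Lemma 2.** $\displaystyle\sum_{F\in K(X,S)}(-1)^{r(z(F))}=(-1)^{r(z(X)\cap S)}$.

*Proof.* Use induction on $|E\setminus S|$. The case $S=E$ is trivial. Otherwise put $B=z(X)\cap S$, choose $f\notin S$, and split $K(X,S)$ into $K^+,K^-,K^0$ according to the sign at $f$. Each nonempty part is a fiber $K(X',S\cup\{f\})$. By induction, a nonempty $K^\pm$ contributes $(-1)^{r(B)}$ to the sum, and a nonempty $K^0$ contributes $(-1)^{r(B\cup\{f\})}$.

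If $K^0$ is empty, then by (E) exactly one of $K^+,K^-$ is nonempty, and we are done. So let $Y\in K^0$.

If every covector vanishing on $B$ vanishes at $f$, then $K^+=K^-=\emptyset$ and $r(B\cup\{f\})=r(B)$, and we are done again.

Otherwise some covector $W$ vanishes on $B$ but not at $f$. Then $Y\circ W$ and $Y\circ(-W)$ show that $K^+$ and $K^-$ are both nonempty. By (1), the sum is $(1+1-1)(-1)^{r(B)}$. ∎

### Crossing a hyperplane

Fix $e\in E$. For a tope $R$ and a covector $F$, write
$$\mathcal F(R)=\{F\in\mathcal L: F_e=0,\ F\ge\partial_eR\},\qquad F\bar R=F\circ(-R),\qquad \varepsilon(F)=(-1)^{r(z(F))-1}.$$
By (C), $F\bar R$ is a tope. In an arrangement, it is the chamber one enters by walking from $R$ straight through the face $F$.

**Lemma 3.** *If $P,R$ are topes with $P_e\ne R_e$, then*
$$v(P,R)=\sum_{F\in\mathcal F(R)}\varepsilon(F)\,v(P,F\bar R)\,v(F\bar R,R).$$

*Proof.* Let $A=\{f:P_f=R_f\}$. By (E), some covector $Z$ has $Z_e=0$ and $Z|_A=R|_A$. Then $X=(\partial_eR)\circ Z$ lies in $\mathcal F(R)$ and has $X|_A=R|_A$.

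For $S\subseteq A$, the members of $\mathcal F(R)$ that agree with $R$ on $S$ therefore form the fiber $K(X,S')$, where $S'$ is the union of $S$, $\{e\}$ and the support of $\partial_eR$. The set $z(X)\cap S'=\{e\}$ has rank $1$. So Lemma 2 gives
$$\sum_{F\in\mathcal F(R)}\varepsilon(F)\,\bigl[F|_S=R|_S\bigr]=1\qquad\text{for every }S\subseteq A,\tag{2}$$
where a bracket is $1$ if its condition holds and $0$ otherwise.

Put $x_f=U_f^2$. For any tope $Q$, the product $v(P,Q)\,v(Q,R)$ equals $v(P,R)$ times the product of the $x_f$ with $f\in A$ and $Q_f\ne R_f$. For $Q=F\bar R$, we have $Q_f=R_f$ exactly when $F_f=R_f$. Hence
$$
\begin{aligned}
v(P,F\bar R)\,v(F\bar R,R)
&=v(P,R)\prod_{f\in A}\bigl(x_f+(1-x_f)[F_f=R_f]\bigr)\\
&=v(P,R)\sum_{S\subseteq A}\bigl[F|_S=R|_S\bigr]\prod_{f\in S}(1-x_f)\prod_{f\in A\setminus S}x_f .
\end{aligned}\tag{3}
$$
Multiply by $\varepsilon(F)$ and sum over $F\in\mathcal F(R)$. By (2), this replaces each bracket in the last line by $1$. The result is
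$$v(P,R)\prod_{f\in A}\bigl(x_f+(1-x_f)\bigr)=v(P,R).\qquad ∎$$

### Removing one variable

**Lemma 4.** $\displaystyle \det V=\det\bigl(V|_{U_e=0}\bigr)\prod_{R\in\mathcal T,\ R_e=+}\bigl(1-a(\partial_eR)^2\bigr)$.

*Proof.* Define a $\mathcal T\times\mathcal T$ matrix $N$ by
$$N_{Q,R}=v(Q,R)\sum_{F\in\mathcal F(R),\ F\bar R=Q}\varepsilon(F).$$
Then
$$V=V|_{U_e=0}\cdot(I+N).\tag{4}$$
To see this, note that the $(P,Q)$ entry of $V|_{U_e=0}$ is $v(P,Q)[P_e=Q_e]$, and that $(F\bar R)_e=-R_e$ for all $F\in\mathcal F(R)$. So the $(P,R)$ entry of the right side of (4) is $v(P,R)$ if $P_e=R_e$, and is the sum in Lemma 3 if $P_e\ne R_e$.

It remains to compute $\det(I+N)$. For a tope $R$, put $G=\partial_eR$ and $R^*=G\bar R$. Thus $R^*$ is $R$ with its signs on $z(G)$ reversed.

We claim that $\partial_eR^*=G$. Let $H=\partial_eR^*$, so that $H\ge G$. The covector $G\circ(-H)$ lies below $R$ and vanishes at $e$, so it lies below $G$. This forces $H$ to vanish on $z(G)$, and therefore $H=G$. It follows that $R^{**}=R$. The topes thus split into pairs $\{R,R^*\}$, and each pair has exactly one member that is positive at $e$.

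Order the pairs so that $|z(\partial_eR)|$ is weakly decreasing, and consider column $R$ of $N$. The term $F=G$ contributes to row $R^*$. Any other term $F>G$ contributes to the row $Q=F\bar R$. This $Q$ satisfies $\partial_eQ\ge F>G$, so it belongs to a later pair. Hence $I+N$ is block lower triangular, with diagonal blocks
$$\begin{pmatrix}1&\varepsilon(G)\,v(R,R^*)\\ \varepsilon(G)\,v(R^*,R)&1\end{pmatrix}.$$
Such a block has determinant $1-a(G)^2$. ∎

**Proof of Theorem 1.** Let $V_e$ be $V$ with $U_{e+1}=\dots=U_n=0$, so that $V_n=V$ and $V_0=I$. Make this substitution in Lemma 4. The monomial $a(\partial_eR)$ is unchanged if $\max z(\partial_eR)=e$, and becomes $0$ otherwise. Grouping the topes by $F=\partial_eR$ gives
$$\det V_e=\det V_{e-1}\prod_{F\in\mathcal L\setminus\mathcal T,\ \max z(F)=e}\bigl(1-a(F)^2\bigr)^{b_F}.$$
Applying this for $e=n,\dots,1$ proves the theorem. ∎

**Example.** Take three lines $e,f,g$ through the origin of the plane. Let $R$ be a sector whose closure meets $e$ only at the origin. Then $\mathcal F(R)$ consists of the origin and the two rays of $e$. If $Q_1,-R,Q_2$ are the three sectors on the other side of $e$, suitably labelled, Lemma 3 says that each of them, taken as $P$, satisfies
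$$v(P,R)=U_eU_f\,v(P,Q_1)+U_eU_g\,v(P,Q_2)-U_eU_fU_g\,v(P,-R).$$
The product in Lemma 4 is $(1-U_e^2)^2(1-U_e^2U_f^2U_g^2)$.

## 3. Complements

### 3.1. The exponents as matroid invariants

The refined formula [HW, Corollary 5.7] follows from Theorem 1 by the same classical counts as in [HW]. Let $M$ be the underlying matroid, let $F\in\mathcal L\setminus\mathcal T$, and put $B=z(F)$ and $e=\max B$.

Restriction to $B$ is an order isomorphism from $\{X\in\mathcal L:X\ge F\}$ onto the oriented matroid $\mathcal L|_B=\{Y|_B:Y\in\mathcal L\}$, with inverse $Y|_B\mapsto F\circ Y$. So $b_F$ counts the topes $R$ of $\mathcal L|_B$ with $R_e=+$ and $\partial_eR=\mathbf 0$. These are the bounded topes with respect to $e$, and their number is Crapo's invariant $\beta(M|B)$ [BLSWZ, Theorem 4.6.5].

The covectors with zero set $B$ correspond to the topes of the contraction $\mathcal L/B$. By the Las Vergnas–Zaslavsky formula [BLSWZ, §4.6] there are $|\chi_{M/B}(-1)|$ of them, where $\chi$ is the characteristic polynomial. Therefore
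$$\det V=\prod_{B\ne\emptyset\text{ a flat of }M}\Bigl(1-\prod_{f\in B}U_f^2\Bigr)^{\beta(M|B)\,|\chi_{M/B}(-1)|},$$
which depends only on $M$.

### 3.2. Signed weights and complexes of oriented matroids

A *complex of oriented matroids* (COM) is a set $\mathcal L$ of sign vectors that satisfies (C) and (E) but need not contain $\mathbf 0$ [BCK]. Assume that its set $\mathcal T$ of covectors without zeros is nonempty. Take two variables $U_f^+,U_f^-$ for each $f$, and put
$$v(P,Q)=\prod_{f\in\operatorname{Sep}(P,Q)}U_f^{P_f},\qquad x_f=U_f^+U_f^-.$$
If no covector below a tope $R$ vanishes at $e$, let $\partial_eR$ be the sign vector $\mathbf 0$, which is then not a covector. Define $V$ and $b_F$ as before.

**Theorem 5** (Hochstättler–Keip–Knauer [HKK]). *For such a COM,*
$$\det V=\prod_{F\in\mathcal L\setminus\mathcal T}\Bigl(1-\prod_{f\in z(F)}x_f\Bigr)^{b_F}.$$

*Proof.* Section 2 applies, with three adjustments.

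*Ranks.* If some covector vanishes on $B$, then $\mathcal L|_B$ contains $\mathbf 0$ and inherits (C) and (E), so it is an oriented matroid. Let $r(B)$ be its rank. Rule (1) holds whenever some covector vanishes on $B\cup\{f\}$, since it is then a statement about the oriented matroid $\mathcal L|_{B\cup\{f\}}$. Lemmas 2 and 3 use (1) only in this case.

*Weights.* Equation (3) holds with the new $v$ and $x_f$. Indeed, each $f\in\operatorname{Sep}(P,R)$ contributes $U_f^{P_f}$ to $v(P,Q)v(Q,R)$, and each $f\in A$ with $Q_f\neq R_f$ contributes $x_f$. Read "$U_e=0$" as "$U_e^+=U_e^-=0$". The $2\times2$ blocks in Lemma 4 then have determinant $1-\prod_{f\in z(G)}x_f$.

*Topes with $\partial_eR=\mathbf 0\notin\mathcal L$.* Lemma 3 holds for these topes with the same proof, in which now $X=Z$. In Lemma 4, leave them unpaired. Every $F\in\mathcal F(R)$ is strictly above $\partial_eR$, so in the ordering by $|z(\partial_eR)|$ such a tope forms a $1\times1$ diagonal block $(1)$. It contributes no factor. ∎

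A nonempty *supertope* of an oriented matroid is the set of topes in a fiber $K(T,S)$, where $T$ is a tope. Such a fiber satisfies (C) and (E). So Theorem 5 includes the determinant formula for supertopes [HW, Corollary 5.8].

### 3.3. Supertopes are contractible

Our proof bypasses the second theorem of [HW]. Since it is of independent interest, we note that the map $F\mapsto F\bar R$ gives a short proof of it too.

We use Quillen's fiber lemma [Bj, §10]: an order-preserving map $\varphi:\mathcal P\to\mathcal Q$ of finite posets is a homotopy equivalence if every $\varphi^{-1}(\mathcal Q_{\le q})$ is contractible. Either poset may be replaced by its dual, since this does not change its order complex.

**Theorem 6** ([HW, Theorem 1.2]). *Let $R$ be a tope of an oriented matroid, and order the topes $Q$ by inclusion of the sets $\operatorname{Sep}(R,Q)$. Then every nonempty supertope is a contractible subposet.*

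*Proof.* First we show that every fiber $K=K(X,S)$ is contractible in the covector order (compare [BCK, §11]). Use the induction of Lemma 2. As shown there, either $K$ equals one of $K^+,K^-,K^0$, and we are done, or all three parts are nonempty.

In the latter case, fix $X'\in K^+$. For $Y\in K^+\cup K^0$, the set $\{F\in K^+:F\ge Y\}$ is the fiber $K(Y\circ X',\,S\cup\{f\}\cup\operatorname{supp}Y)$, which is contractible by induction. By Quillen's lemma, $K^+\cup K^0$ is homotopy equivalent to $K^+$, hence contractible. The same holds for $K^-\cup K^0$. No element of $K^+$ is comparable with an element of $K^-$. So the order complex of $K$ is the union of two contractible complexes whose intersection, the order complex of $K^0$, is contractible. Thus $K$ is contractible.

Now let $K=K(T,S)$ with $T$ a tope. The map $F\mapsto F\bar R$ sends $K$ to its supertope. It reverses order, because $\operatorname{Sep}(R,F\bar R)=\{f:F_f\ne R_f\}$. For $Q$ in the supertope, the preimage of the set of topes weakly below $Q$ is the fiber $K\bigl(Q,\,S\cup(E\setminus\operatorname{Sep}(R,Q))\bigr)$, which is contractible. By Quillen's lemma, the supertope is homotopy equivalent to $K$. ∎

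## References

[AM] M. Aguiar and S. Mahajan, *Topics in Hyperplane Arrangements*, Mathematical Surveys and Monographs 226, American Mathematical Society, 2017.

[BCK] H.-J. Bandelt, V. Chepoi and K. Knauer, COMs: complexes of oriented matroids, *J. Combin. Theory Ser. A* 156 (2018), 195–237.

[Bj] A. Björner, Topological methods, in *Handbook of Combinatorics*, Vol. 2, Elsevier, 1995, 1819–1872.

[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[DH] G. Denham and P. Hanlon, Some algebraic properties of the Schechtman–Varchenko bilinear forms, in *New Perspectives in Algebraic Combinatorics*, MSRI Publications 38, Cambridge University Press, 1999, 149–176.

[G] R. Gente, *The Varchenko Matrix for Cones*, PhD thesis, Philipps-Universität Marburg, 2013.

[HKK] W. Hochstättler, S. Keip and K. Knauer, The signed Varchenko determinant for complexes of oriented matroids, *Combinatorica* 45 (2025), article 19; arXiv:2211.13986.

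[HW] W. Hochstättler and V. Welker, The Varchenko determinant for oriented matroids, *Math. Z.* 293 (2019), 1415–1430; arXiv:1805.07183. Numbering follows the arXiv version.

[R] H. Randriamaro, The Varchenko determinant of an oriented matroid, arXiv:2003.01970.

[V] A. Varchenko, Bilinear form of real configuration of hyperplanes, *Adv. Math.* 97 (1993), 110–144.
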